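\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\Large\bf A Note on Optimal Integral Lattices}\\
\vspace{1.5\baselineskip}
{\bf ABSTRACT}
\end{center}

An integral lattice of dimension $n$ and determinant $D\le 2^{n/4}$ has minimal
norm at most $2[(n+2\log_2D)/24]+2$, except when $n=23$ and $D=1$.
For large $n$ its minimal norm is less than $0.08330885\,(n+2\log_2D)$, which
improves Rains's bound even for unimodular lattices.
In dimensions $24\le n\le33$ the highest minimal norm among integral lattices of
determinant at most $D$ is exactly 4 whenever $4\le D\le2000$.

\section{Introduction}

Let $L$ be an integral lattice of dimension $n$, determinant $D\le2^{n/4}$ and
minimal norm $\mu$. The two general bounds of the abstract are
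\begin{eqnarray}
\mu&\le&2\left[\frac{n+2\log_2D}{24}\right]+2
\qquad\mbox{if }(n,D)\ne(23,1),\label{A}\\[4pt]
\mu&<&0.08330885\,(n+2\log_2D)\qquad\mbox{if }n\ge n_0,\label{B}
\end{eqnarray}
where $n_0$ is an absolute constant.
For $D=1$ the highest minimal norm $\mu_n$ was found for $n\le33$ by Conway and
Sloane \cite{CS}, and is now known for $n\le61$ \cite{Ha,Ku,SYS}.
The case $D=1$ of (\ref{A}) is the theorem of Rains and Sloane \cite{RS}, which
we shall assume. The best published asymptotic bound is
$\limsup\mu_n/n\le0.08332106\ldots$, due to Rains \cite{Ra}.

We shall replace the shadow used in \cite{CS,Ra,RS} by an identity that holds
for every determinant. Let $\La$ be the even sublattice of $L$, of determinant
$D_0=D$ or $4D$, and let $\La^*$ be its dual. Write $e(x)=e^{2\pi ix}$,
$q=e(z)$, and for $K>2$ put
$$
A_K=\frac{(2\pi)^K}{\Gamma(K)}\,,\qquad
\eps_K=\sum_{c\ge2}\frac{\varphi(c)}{c^K}=\frac{\zeta(K-1)}{\zeta(K)}-1\,.
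$$
Let $w$ be an even integer with $K=w-n/2>2$. Let
$F=\sum_{m\in\mathbb Z}f(m)q^{-m}$ be a modular form of weight $2-w$ for
$SL_2(\mathbb Z)$, with real coefficients, holomorphic apart from a pole at
infinity. We claim that
\begin{equation}\label{id}
\sum_{v\in\La}f(v\cdot v/2)+(-1)^{w/2}\sum_{v\in\La^*}\ \sum_{m>v\cdot v/2}
E_K(v,m)\,f(m)=0\,,
\end{equation}
where
\begin{equation}\label{E}
E_K(v,m)=A_K\,(m-v\cdot v/2)^{K-1}\bigl(D_0^{-1/2}+\xi\,\eps_K\bigr)
\end{equation}
for certain real numbers $\xi=\xi(K,v,m)$ with $|\xi|\le1$.

To prove this, let $\Theta=\sum_{v\in\La}q^{v\cdot v/2}$ and consider
$$
T(z)=\sum\,(cz+d)^{-w}\,\Theta\!\left(\frac{az+b}{cz+d}\right),
$$
summed over the cosets of the stabilizer of $\infty$ in $SL_2(\mathbb Z)$.
The term with $c=0$ is $\Theta$. If $c>0$, put $u=z+d/c$, so that
$(az+b)/(cz+d)=a/c-1/(c^2u)$. Poisson summation on each coset of $c\La$ in $\La$
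turns the corresponding term into
$$
(-1)^{w/2}D_0^{-1/2}c^{-K}(-iu)^{-K}\sum_{v\in\La^*}\gamma(v)\,e(u\,v\cdot v/2)\,,
$$
where
$$
\gamma(v)=c^{-n/2}\sum_{h\in\La/c\La}e\!\left(\frac{a\,h\cdot h/2+h\cdot v}{c}\right).
$$
When $|\gamma(v)|^2$ is written as a sum over pairs $h,h'$, only differences
$h-h'\in c\La^*$ contribute. Hence $|\gamma(v)|^2\le|c\La^*/c\La|=D_0$.
The series for $T$ therefore converges like $\sum|cz+d|^{-K}$, and $T$ is modular
of weight $w$. We collect the terms for which $d$ lies in a given class modulo
$c$ by Lipschitz's formula
$$
\sum_{t\in\mathbb Z}\bigl(-i(u+t)\bigr)^{-K}e\bigl((u+t)x\bigr)
=A_K\sum_{m\in\mathbb Z,\ m>x}(m-x)^{K-1}e(mu)\,.
$$
This gives $T=\Theta+(-1)^{w/2}\sum_v\sum_mE_K(v,m)q^m$, with complex $\xi$ in
(\ref{E}). The main term comes from $c=1$, where $\gamma(v)=1$, and each $c\ge2$
contributes $\varphi(c)$ classes to the error. Finally $FT$ has weight 2, so its
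constant term vanishes. Taking real parts we obtain (\ref{id}).

The constant term argument is that of Siegel \cite{Si} and of Mallows, Odlyzko
and Sloane \cite{MOS}. The $E_K(v,m)$ are, up to sign, coefficients of the
vector-valued Eisenstein series studied by Bruinier and Kuss \cite{BK}. Pairing
such a series with a form having poles is a device used for automorphic products
and vertex algebras in \cite{MS,Sch}.

\section{Bounds}

Suppose $\La$ has no nonzero vector of norm $\le2\ell$, and that
$$K=12\ell+2-n/2>2\,.$$
We apply (\ref{id}) to $F=\Delta^{-\ell}$, where
$\Delta=q\prod(1-q^m)^{24}$. Then all $f(m)\ge0$, the sign $(-1)^{w/2}$ is $-1$,
and the first sum reduces to $f(0)$. If $D_0^{-1/2}>\eps_K$ then every
$E_K(v,m)$ is positive, and we may discard all $v\in\La^*$ other than 0. It
follows that
\begin{equation}\label{crit}
\sqrt{D_0}\left(\frac1R+\eps_K\right)\ge1\,,\qquad\mbox{where}\quad
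R=A_K\sum_{s=1}^{\ell}s^{K-1}\frac{f(s)}{f(0)}\,.
\end{equation}
This inequality is trivially true if $D_0^{-1/2}\le\eps_K$.

For instance, if $n=16$ and $\ell=1$ then $K=6$ and $R=A_6/24=21.36\ldots$, so an
even lattice without roots has determinant greater than 229. The Barnes--Wall
lattice has determinant 256.

If $L$ has minimal norm at least 5 we can take $\ell=2$. Since
$\Delta^{-2}=q^{-2}+48q^{-1}+1224+\cdots$, we have $R=A_K(48+2^{K-1})/1224$.
For $n=33$ this gives $K=19/2$, $R>107.4$ and $\eps_K<0.00145$, whence
$4D\ge D_0>8600$. Table 1 shows the result of the same calculation in dimensions
24 to 33, rounded down.

\begin{table}[htb]
\caption{An integral lattice of dimension $n$ and minimal norm at least 5 has
determinant greater than $d_n$.}
$$
\begin{array}{cccccc}
n&24&25&26&27&28\\
d_n&6300&6700&6700&6500&6000\\[8pt]
n&29&30&31&32&33\\
d_n&5400&4500&3700&2800&2100
\end{array}
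$$
\end{table}

We now prove (\ref{A}). By \cite{RS} we may take $D\ge2$. We may also take
$n>8$, since for $n\le8$ Hermite's constant satisfies $\gamma_n\le2$, giving
$\mu\le2\cdot2^{1/4}<3$. Put $\ell=[(n+2\log_2D)/24]+1$. Then
$K-2>\log_2D$ and $n\ge16(\ell-1)$, so
$$
D_0<2^K,\qquad 7/2\le K\le4\ell+10,\qquad\mbox{and $K<10$ if $\ell=1$.}
$$
It suffices to show that (\ref{crit}) fails.

Write $q^\ell\Delta^{-\ell}=\sum p_tq^t$, so that $f(s)=p_{\ell-s}$. Logarithmic
differentiation gives $tp_t=24\ell\sum_{i\ge1}\sigma(i)p_{t-i}$, where $\sigma$
is the sum of divisors. For $1\le t\le\ell$ we deduce first that
$p_t\ge24p_{t-1}$, and then that
$$
tp_t\le24\ell\,p_{t-1}\sum_{i\ge1}\sigma(i)24^{1-i}<27.2\,\ell\,p_{t-1}\,.
$$
Thus $f(s)/f(0)\ge27.2^{-s}\prod_{i<s}(1-i/\ell)\ge s!/(27.2s)^s$, and
$$
R\ge R_s(K):=\frac{A_K\,s^{K-1}\,s!}{(27.2\,s)^s}\qquad(1\le s\le\ell).
$$
The function $\log R_s(K)$ is concave in $K$, so a linear lower bound for it need
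only be checked at the ends of an interval. Also $2^{K/2}\eps_K$ is decreasing.
It is less than $0.443$ for $K\ge4$ and less than $0.155$ for $K\ge6$.

If $K=7/2$ then $D=2$ and $D_0\le8$. Here $R>6.87$ and $\eps_K<0.191$, so the
left side of (\ref{crit}) is less than $0.96$. If $4\le K\le6$ then
$R>2\cdot2^{K/2}$, because $R_1(4)>9.5$ and $R_1(6)>18.8$. The left side is then
less than $0.5+0.443$.

For $K>6$ it is enough to show that $R\ge1.2\sqrt{D_0}$, since $1/1.2+0.155<1$.
When $s\ge2$, Stirling's formula gives
$$
R_s(4s)\ge2e^{-1/48}\left(\frac{(\pi e/2)^4}{27.2\,e}\right)^{s}
>1.95\cdot4.49^s>2.4\cdot4^s .
$$
Moreover $R_s(K+1)/R_s(K)=2\pi s/K$, so that
$$
\frac{R_s(4s-2)}{R_s(4s)}=\frac{(4s-1)(4s-2)}{(2\pi s)^2}>\frac14\,,\qquad
\frac{R_s(4s+10)}{R_s(4s)}\ge\left(\frac{2\pi s}{4s+9/2}\right)^{10}>1\,.
$$
Therefore $R_s(K)>2.4\cdot4^s$ for $4s\le K\le4s+10$, and
$R_s(K)>1.2\cdot2^{K/2}$ for $|K-4s|\le2$. The second inequality, with
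$2\le s\le\ell$, disposes of $6<K\le4\ell+2$.
If $K>4\ell+2$ then $n<16\ell$, so
$\sqrt{D_0}\le2\cdot2^{n/8}<2\cdot4^\ell$, and we need only
$R_\ell(K)\ge2.4\cdot4^\ell$. For $\ell\ge2$ this is the first inequality. For
$\ell=1$ it follows from $R_1(6)>18.8$ and $R_1(10)>9.7$.
This completes the proof of (\ref{A}).

Every extremal unimodular lattice attains (\ref{A}), and there are many other
cases of equality. Minimal norm 4 occurs with determinant at most 4 in all
dimensions from 24 to 33. For $n=24$ and $25$ we take the Leech lattice and its
sum with $2\mathbb Z$. For $n\ge26$ we take the even sublattice of a unimodular
lattice without roots \cite{CS}. Together with Table 1 this proves the last
assertion of the abstract.

In the same way, Shi, Yang and Sol\'e \cite{SYS} construct unimodular lattices of
minimal norm 5 for $n=62,63,65,67$ and of minimal norm 7 for $n=86,87,89,91$.
By (\ref{A}) their even sublattices are optimal. So the highest minimal norm for
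determinant at most 4 is 6 in the first four of these dimensions and 8 in the
others, although $\mu_n$ is not known in any of them.

Modular forms have previously given bounds of this kind for special classes of
lattices, notably modular lattices \cite{Qu,RS} and maximal lattices \cite{BN}.
For an arbitrary integral lattice one had $\mu\le\gamma_nD^{1/n}$, and the
sphere-packing bounds on $\gamma_n$ known to us, such as that of \cite{KL}, all
exceed $n/10$. For large $n$, (\ref{A}) is better than these throughout the range
$D\le2^{n/6}$.

The two approaches combine to give a bound with no hypothesis on $D$ and no
exception:
\begin{equation}\label{C}
\mu\le\left(\frac n{12}+2\right)D^{3/n}\qquad\mbox{for every integral lattice.}
\end{equation}
For $D\le2^{n/4}$ this follows from (\ref{A}), $\mu_{23}=3$, and the inequality
$1+2x\le8^x$ for $x\ge0$. For larger $D$ it follows from
$\gamma_n\le\sqrt2\,(n/12+2)$. The latter is a consequence of Blichfeldt's bound
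$\gamma_n\le(2/\pi)\Gamma(2+n/2)^{2/n}$ \cite{Bl}, Stirling's formula, and the
elementary inequality $3(k+1)^{3/2}\le1.006^k(1+12/k)^k$ for $k=n/2\ge1$.

We have not been able to reduce the exponent in (\ref{C}) to $1/n$. Since every
lattice is a limit of rescaled integral lattices, that would amount to proving
$\gamma_n\le n/12+2$. Nor does the method decide the first unknown value
$\mu_{62}$, which is 5 or 6.

\section{Large dimensions}

To prove (\ref{B}) we combine two cases of (\ref{id}), much as Rains \cite{Ra}
combines two relations, and like him we use the saddle-point method. The
improvement comes from multiplying $\Delta^{-\ell}$ by a truncation of
$e^{-b\ell j}$, where $j=q^{-1}+744+\sum_{m\ge1}c_mq^m$ is the modular invariant.
All forms are regarded as functions of $q$. Recall that the $c_m$ are positive.

Put
$$
r=6.1225\times10^{-6},\qquad b=23.999\,r^2,\qquad J=j(r),\qquad
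\Psi=e^{-bj}/\Delta\,.
$$
The substitution $z\mapsto-1/z$ takes $r$ to
$r'=\exp(4\pi^2/\log r)=0.03729\ldots$. Thus $j(r')=J$, and by convexity
$j\le J$ on $[r,r']$. We have $b<9\times10^{-10}$ and $bJ<1.5\times10^{-4}$.

We first examine $\Psi$. Let $S(\rho)=\sum m^2c_m\rho^{m-1}$. This is increasing,
and is at most $(2/\rho)\sum c_m(2\rho)^m$. The value of $j$ at $z=i$ is 1728,
and its value at $z=2i/5$ is less than $7\times10^6$. Taking $2\rho=e^{-2\pi}$
and $2\rho=e^{-4\pi/5}$ we find that $S(r)<10^6$ and $S(r')<10^9$.
From $1-\cos m\theta\le m^2(1-\cos\theta)$ we obtain
\begin{equation}\label{peak}
\log\Psi(\rho)-\log|\Psi(\rho e^{i\theta})|
\ge\rho\left(24-\frac b{\rho^2}-bS(\rho)\right)(1-\cos\theta)\,.
\end{equation}
The expression in the large parentheses is concave in $\rho$, and is positive at
$r$ and at $r'$. It is therefore positive on $[r_1,r']$ if $r_1<r$ is close
enough to $r$. Letting $\theta\to0$ in (\ref{peak}), we see that
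$$
\nu(\rho):=-\frac{\rho\Psi'(\rho)}{\Psi(\rho)}
=1-24\sum_{m\ge1}\sigma(m)\rho^m-\frac b\rho+b\sum_{m\ge1}mc_m\rho^m
$$
has negative derivative on this interval. The bound on $S(r)$ gives
$$1-48r<\nu(r)<1-47.998r\,.$$
We can therefore fix $r_1$ so that also
\begin{equation}\label{num}
\nu(r_1)/12<0.083308845\qquad\mbox{and}\qquad bj(r_1)<2\times10^{-4}.
\end{equation}
Since $\Psi$ has weight $-12$,
$$
\nu(r')=\left(\frac{\log r}{2\pi}\right)^2\left(\frac{12}{\log(1/r)}-\nu(r)\right).
$$
This is negative, because $12/\log(1/r)<0.9997051<1-48r$; it is this requirement
that dictates the choice of $r$. So $\nu(\rho_0)=0$ for some $\rho_0$ with
$r<\rho_0<r'$.

Next we define the two forms. Let $\ell$ be large, $p=[\ell/100]$, and
$P(X)=\sum_{i=0}^p(-b\ell X)^i/i!$. Put
$$
F=\frac{P(j)}{\Delta^\ell}\,,\qquad
H=\frac{P(J)\,(j/J)^{2p}}{\Delta^\ell}\,,\qquad
W=\frac{-q\,dj/dq}{j-J}\,,\qquad G=W\,(H-F)\,,
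$$
and let $f(m)$, $g(m)$, $h(m)$ be the coefficients of $q^{-m}$ in $F$, $G$, $H$.
The polynomial $P(J)(X/J)^{2p}-P(X)$ is divisible by $X-J$. Hence $F$ and $G$ are
holomorphic apart from poles at infinity, and have weights $-12\ell$ and
$2-12\ell$. In what follows all implied constants are absolute.

On the annulus $r_1\le|q|\le r'$ we have $|b\ell j|\le\ell/5000$, so the omitted
terms of the exponential series total at most $(e/50)^{\ell/100}$. Thus
$F=\Psi^\ell(1+O(e^{-\ell/50}))$ there. In particular $P(J)>0$, and all
$h(m)\ge0$.

Put $M=\ell\nu(r_1)$. For $0\le m\le M$ there is a unique $\rho\in[r_1,\rho_0]$
with $m=\ell\nu(\rho)$, and it is a saddle point of $\Psi^\ell q^m$. By
(\ref{peak}), Laplace's method applies uniformly to Cauchy's integral over
$|q|=\rho$. It shows that $f(m)$ is positive, with
\begin{equation}\label{f}
f(m)\asymp\ell^{-1/2}\Psi(\rho)^\ell\rho^m=\ell^{-1/2}e^{\ell\lambda(m/\ell)}
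\qquad(0\le m\le M),
\end{equation}
where
$$\lambda(t)=\min_{r_1\le\rho\le r'}\bigl(\log\Psi(\rho)+t\log\rho\bigr).$$
The function $\lambda$ is concave and has bounded slope. In particular
$f(m+1)\asymp f(m)$ for $0\le m\le M-1$. Taking $\rho=1/27$ gives
$\lambda(0)<\log70$, while $\Psi(\rho)\ge e^{-0.0002}/\rho$ gives
$\lambda(0.99)>0$. By concavity,
\begin{equation}\label{ratio}
f(s)\gg e^{-4.3s}f(0)\qquad(0\le s\le0.99\,\ell).
\end{equation}

As for $G$, we claim that when $\ell$ is large
\begin{eqnarray}
g(m)&\ge&-O(\ell^{3/2})\,f(m)\qquad(0\le m\le M),\label{g1}\\
g(m)&\ge&\ell^{7}\,|f(m)|\qquad\qquad\quad(m\ge M-1).\label{g2}
\end{eqnarray}
The poles of $W$ are the images of $q=r$ under the modular group, so its only
pole in $|q|<r'$ is a simple one at $r$. For $|q|<r$ we have
$W=\sum_{t\ge0}j_t(r)q^t$, by \cite{AKN}. Here $j_0=1$, and $j_t=q^{-t}+O(q)$ is
the image of $j-744$ under $t$ times the $t$-th Hecke operator. The $j_t$ have
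nonnegative coefficients, so $j_t(r)\ge r^{-t}$. In particular the expansion of
$WH$ in $0<|q|<r$ has nonnegative coefficients.

To prove (\ref{g1}), start with the $\rho$ of (\ref{f}), and if necessary move it
by $O(1/\ell)$ so that $|\rho-r|\ge r/\ell$. This changes
$\Psi(\rho)^\ell\rho^m$ by a bounded factor, and makes $W=O(\ell)$ on $|q|=\rho$.
If $\rho<r$, we discard $WH$ and apply Cauchy's estimate to $WF$. If $\rho>r$
then $j(\rho)\le J$, so on $|q|=\rho$ we have
$$|H|\le H(\rho)\le P(J)\Delta(\rho)^{-\ell}\ll\Psi(\rho)^\ell ,$$
and we apply Cauchy's estimate to $G$ itself. In both cases
$g(m)\ge-O(\ell)\Psi(\rho)^\ell\rho^m$, which is (\ref{g1}).

Inequality (\ref{g2}) is clear for $m>\ell+p$, since then neither $F$ nor $WF$
has a term in $q^{-m}$. Suppose $M-1\le m\le\ell+p$. Give each integer $m'$ the
probability $h(m')r^{-m'}/H(r)$. The nonnegative variable $\ell+2p-m'$ then has
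mean
$$
24\ell\sum_{i\ge1}\sigma(i)r^i+2p\left(1+\frac{rj'(r)}J\right)
<\frac{\ell}{5000}+\frac p{100}<\frac p2\,,
$$
so $m'\ge\ell+p$ with probability at least $1/2$. The coefficient of $q^{-m}$ in
$WH$ is therefore at least
$$
\sum_{m'\ge m}r^{m-m'}h(m')\ge\tfrac12H(r)\,r^m\gg\Psi(r)^\ell r^m .
$$
On the other hand the coefficients of $q^{-m}$ in $F$ and $WF$ are
$O(\Psi(r_1)^\ell r_1^m)$, and
$$
\log\frac{\Psi(r)^\ell r^m}{\Psi(r_1)^\ell r_1^m}
=\int_{r_1}^r\bigl(m-\ell\nu(\rho)\bigr)\frac{d\rho}\rho
\ge\ell\int_{r_1}^r\bigl(\nu(r_1)-\nu(\rho)\bigr)\frac{d\rho}\rho-O(1)\gg\ell\,.
$$
So these coefficients are exponentially smaller than that of $WH$, and
(\ref{g2}) follows.

We return to the lattice. Let $\ell$ be the least integer for which
$K=12\ell+2-n/2$ is at least $\log_2D_0+\sqrt n$. Since $D\le2^{n/4}$,
$$
24\ell=n+2\log_2D+O(\sqrt n)\qquad\mbox{and}\qquad K\le(4+o(1))\ell\,.
$$
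By (\ref{num}), it will be enough to find a nonzero vector of norm at most $2M$
in $\La$. Suppose there is none. Subtracting $\ell^4$ times the identity
(\ref{id}) for $F$ from the identity for $G$, we obtain
\begin{equation}\label{sum}
\sum_{v\in\La}(g-\ell^4f)(v\cdot v/2)
+\sum_{v\in\La^*}\sum_{m>v\cdot v/2}
\bigl(E_{K-2}(v,m)g(m)+\ell^4E_K(v,m)f(m)\bigr)=0\,.
\end{equation}
In the first sum the nonzero vectors give nonnegative terms, by (\ref{g2}). The
zero vector gives at least $-2\ell^4f(0)$, by (\ref{g1}).

In the second sum, $\sqrt{D_0}\,\eps_{K-2}=O(2^{-K/2})$, so the errors in
(\ref{E}) are negligible. All the $E_K$ and $E_{K-2}$ are thus positive, and
$$
E_K(v,m)\ll m^2E_{K-2}(v,m)\,,\qquad E_{K-2}(v,m)\ll K^2E_K(v,m+1)\,.
$$
The first of these estimates and (\ref{g2}) show that every term with $m>M$ is
nonnegative; note that $f(m)=0$ for $m>\ell+p$. If $g(m)<0$ then $m<M-1$, and the
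second estimate and (\ref{g1}) give
$$E_{K-2}(v,m)\,g(m)\ge-O(\ell^{7/2})\,E_K(v,m+1)\,f(m+1)\,.$$
Hence each $v\in\La^*$ contributes at least
$\frac12\ell^4\sum_{m\le M}E_K(v,m)f(m)$, a sum of nonnegative terms. Keeping only
$v=0$ and $m=s=[K/5]$, which is less than $0.99\,\ell<M$, we conclude from
(\ref{sum}) that
$$E_K(0,s)\,f(s)\le4f(0)\,.$$
But (\ref{E}), (\ref{ratio}), $D_0\le2^K$ and Stirling's formula give
$$
\frac{E_K(0,s)\,f(s)}{f(0)}\ge
\left(\frac{2\pi e}{5\sqrt2}\,e^{-0.86}+o(1)\right)^K>1.02^K ,
$$
which tends to infinity with $n$. This contradiction proves (\ref{B}). We have
not computed $n_0$.

The freedom in $D$ also tells us more about unimodular lattices: if $n\ge n_0$,
such a lattice $L$ has more than $2^{n/14000}$ vectors of norm at most $n/12$.
Indeed, suppose there are $N$ pairs $\pm v$ of nonzero vectors of this kind. By
(\ref{B}) we have $N\ge1$, so there is a prime $Q$ with $N<Q\le2N$. None of these
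vectors is of the form $Qu$ with $u\in L$, since then $u,2u,\ldots,Qu$ would all
be counted. Each is therefore annihilated by a fraction $1/Q$ of the
homomorphisms $L\to\mathbb Z/Q\mathbb Z$, and some homomorphism annihilates none
of them. Its kernel has determinant $Q^2$ and minimal norm greater than $n/12$.
So either $Q>2^{n/8}$, or (\ref{B}) gives $n/12<0.08330885\,(n+4\log_2Q)$. In
both cases $2N\ge Q>2^{n/14000}$.

\begin{thebibliography}{99}
\bibitem{AKN} T. Asai, M. Kaneko and H. Ninomiya, Zeros of certain modular
functions and an application, {\em Comment. Math. Univ. St. Pauli} {\bf 46}
(1997), 93--101.
\bibitem{Bl} H. F. Blichfeldt, A new principle in the geometry of numbers, with
some applications, {\em Trans. Amer. Math. Soc.} {\bf 15} (1914), 227--235.
\bibitem{BN} S. B\"ocherer and G. Nebe, On theta series attached to maximal
lattices and their adjoints, {\em J. Ramanujan Math. Soc.} {\bf 25} (2010),
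265--284.
\bibitem{BK} J. H. Bruinier and M. Kuss, Eisenstein series attached to lattices
and modular forms on orthogonal groups, {\em Manuscripta Math.} {\bf 106} (2001),
443--459.
\bibitem{CS} J. H. Conway and N. J. A. Sloane, A note on optimal unimodular
lattices, {\em J. Number Theory} {\bf 72} (1998), 357--362.
\bibitem{Ha} M. Harada, Optimal odd unimodular lattices in dimensions 49 through
59, arXiv:2611.29304.
\bibitem{KL} G. A. Kabatiansky and V. I. Levenshtein, Bounds for packings on a
sphere and in space, {\em Problems Inform. Transmission} {\bf 14} (1978), 1--17.
\bibitem{Ku} E. Kubischta, Extremal unimodular lattices of rank 37,
arXiv:2611.07138.
\bibitem{MOS} C. L. Mallows, A. M. Odlyzko and N. J. A. Sloane, Upper bounds for
modular forms, lattices, and codes, {\em J. Algebra} {\bf 36} (1975), 68--76.
\bibitem{MS} S. M\"oller and N. R. Scheithauer, Dimension formulae and generalised
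deep holes of the Leech lattice vertex operator algebra, {\em Ann. of Math.}
{\bf 197} (2023), 221--288.
\bibitem{Qu} H.-G. Quebbemann, Modular lattices in Euclidean spaces,
{\em J. Number Theory} {\bf 54} (1995), 190--202.
\bibitem{Ra} E. M. Rains, New asymptotic bounds for self-dual codes and lattices,
{\em IEEE Trans. Inform. Theory} {\bf 49} (2003), 1261--1274.
\bibitem{RS} E. M. Rains and N. J. A. Sloane, The shadow theory of modular and
unimodular lattices, {\em J. Number Theory} {\bf 73} (1998), 359--389.
\bibitem{Sch} N. R. Scheithauer, On the classification of automorphic products
and generalized Kac--Moody algebras, {\em Invent. Math.} {\bf 164} (2006),
641--678.
\bibitem{SYS} M. Shi, M. Yang and P. Sol\'e, Cyclic self-dual codes over rings and
unimodular lattices, arXiv:2611.24153.
\bibitem{Si} C. L. Siegel, Berechnung von Zetafunktionen an ganzzahligen Stellen,
{\em Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II} (1969), 87--102.
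\end{thebibliography}

\end{document}
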